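\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a) }]}{\end{enumerate}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
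\newcommand{\mm}{\mathbf{m}}
\newcommand{\gl}{\mathbf{g}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nsg}{\trianglelefteq}

\begin{document}

\title{Ordinary weights of fusion systems of reductive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Robinson's alternating sum of ordinary weights for the fusion systems attached to simply connected $p$-compact groups at very good odd primes. The result proves the ordinary weight conjecture for spetses of Kessar, Malle, and Semeraro. The main case is that of the subsystems of index prime to $p$ in the fusion systems of general linear groups, many of which are exotic. Along the way, we determine the ordinary weights of arbitrary wreath products with symmetric groups.
\end{abstract}

\maketitle

For a prime $p$ and a finite group $G$, the \emph{defect} of a character $\chi\in\Irr(G)$ is the integer $d(\chi)=v_p(|G|/\chi(1))$. Robinson's ordinary weight conjecture \cite{Ro1,Ro2} predicts that the number of characters of defect $d$ in the principal $p$-block of $G$ is an alternating sum $\mm(\calf,d)$ which depends only on the $p$-fusion system $\calf$ of $G$. (See Section \ref{s:defs} for the definition.) This sum makes sense for every saturated fusion system. When $\calf$ is exotic, there is no group whose characters it could count, and it is not even clear that it is nonnegative. Kessar, Linckelmann, Lynd, and Semeraro \cite{KLLS} conjectured that it nevertheless behaves like a number of characters.

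Kessar, Malle, and Semeraro \cite{KMS} proposed an exact value for $\mm(\calf,d)$ when $\calf$ is one of the fusion systems which Broto and M\o ller \cite{BM} attach to a simply connected $p$-compact group, and $p$ is odd and very good. They defined the principal block of the corresponding spets, and conjectured that it has $\mm(\calf,d)$ characters of defect $d$. They verified this for an infinite family and for some exceptional groups. As far as we know, it has remained open for the Weyl groups $G(e,r,n)$ with $n$ arbitrary, where the $p$-subgroups which occur in the sum are products of iterated wreath products of unbounded depth. Our main result is a proof of their conjecture.

The fusion systems in question can be listed without any homotopy theory. For $p$ odd, we say that a fusion system is of \emph{reductive type} if it is a direct product of fusion systems of the following kinds:
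\begin{enumerate}[(1)]
\item that of $A\rtimes W$, where $A$ is an abelian $p$-group and $W\le\Aut(A)$ has order prime to $p$;
\item the subsystem $\calf(e,r,n)$ of index $r$ in that of $\GL_{en}(q)$ defined in Section \ref{s:red}, where $q$ has order $e$ modulo $p$ and $r\mid e$;
\item that of $\SL_n(q)$, where $p\mid(q-1)$ and $p\nmid n$; and
\item that of $E_6(q)$ for $p=5$, of $E_7(q)$ for $p=5,7$, or of $E_8(q)$ for $p=7$, where $p\mid(q-1)$.
\end{enumerate}
The systems $\calf(e,r,n)$ are exotic when $r>2$ and $n\ge p$ \cite{Ruiz,OR}.

If $\calf$ is of reductive type over $S$, and $s\in S$ is fully centralized, then $C_S(s)$ has a unique elementary abelian subgroup of maximal rank. Let $A_s$ be the centralizer of this subgroup in $C_S(s)$, and let $W_s$ be the stabilizer of $s$ in $\Aut_\calf(A_s)$. These are the torus and the Weyl group of $C_\calf(s)$. We prove the following theorem, of which a more explicit version is given as Theorem \ref{t:main}.

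\begin{Th}\label{ThA}
Let $p$ be an odd prime, and let $\calf$ be a fusion system of reductive type over $S$. Then for each $d\ge0$,
\[ \mm(\calf,d)=\sum_{s\in S/\calf}\bigl|\bigl\{\psi\in\Irr(W_s)\,\big|\,v_p(|A_s|)+d(\psi)=d\bigr\}\bigr|, \]
where $s$ runs through fully centralized representatives of the $\calf$-conjugacy classes of elements of $S$.
\end{Th}

To pass from Theorem \ref{ThA} to the conjecture, we quote two facts. The first is that the fusion systems in the conjecture are of reductive type, as recalled at the end of Section \ref{s:red}. The second, shown in \cite{KMS}, is that the right hand side above is the number of characters of defect $d$ in the principal block of the spets. Neither fact is used in the proof of the theorem. We do not treat bad primes.

Two tools carry the proof:
\begin{itemize}
\item Oliver and Ruiz \cite{OR} describe the subsystems $\calf(e,r,n)$ by means of a multiplicative map $\theta$, whose value on a morphism is read off from the image of one central element in a weakly closed abelian subgroup. The characters of the target of $\theta$ permute the ordinary weights. We compute the alternating sum for $\GL_{en}(q)$ as a virtual set with this action, and one such computation gives the sums for all of the subsystems (Proposition \ref{p:descent}).
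\item The individual terms of the sum involve stabilizers which we cannot describe. We show that for any wreath product $N\wr\Sigma_m$, almost all terms cancel, and what remains is a set of multipartitions (Proposition \ref{p:wreath}).
\end{itemize}

The results of Oliver and Ruiz were already used in \cite{KMS} to count Alperin weights. Our cancellation arguments are of the kind introduced by Kn\"orr and Robinson \cite{KR} and developed in \cite{Ro1,Ro2}. The closest earlier computations are the proofs of Dade's conjecture for symmetric groups by Olsson and Uno \cite{OU} and for general linear groups by An \cite{An}. Those concern a different sum: the known equivalence between the conjectures of Dade and Robinson \cite{Eaton} is an inductive one, and does not apply to one group at a time. We do not use them.

Section \ref{s:defs} contains the definitions and two computations with buildings. Subsystems of index prime to $p$ are treated in Section \ref{s:index}, and wreath products in Section \ref{s:wreath}. In Section \ref{s:red}, we go through the four kinds of fusion systems listed above.

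\textbf{Notation: } Throughout, $p$ is an odd prime. We let $\Irr^d(G)$ be the set of irreducible characters of $G$ of defect $d$, and set $z(G)=|\Irr^0(G)|$ and $k(G)=|\Irr(G)|$. When $G$ acts on a set $X$, we write $X/G$ for a set of orbit representatives and $G_x$ for the stabilizer of $x$. The character of $\Sigma_m$ labeled by a partition $\lambda$ is $\chi_\lambda$.

\section{Definitions and earlier results}\label{s:defs}

We refer to \cite[Part I]{AKO} for the terminology of fusion systems. In particular, $\calf^c$ is the full subcategory of $\calf$-centric subgroups.

Fix a subgroup $\Gamma\le\F_p^\times$, and set $C=\Irr(\Gamma)$. A \emph{group over $\Gamma$} is a finite group $H$ with a homomorphism $\theta\colon H\to\Gamma$. Its subgroups, and its quotients by normal $p$-subgroups, are again groups over $\Gamma$. On a direct product or on $H\wr\Sigma_m$, we define $\theta$ by multiplying its values on the coordinates. The group $C$ acts on $\Irr(H)$ through multiplication by the linear characters $\varepsilon\circ\theta$.

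A \emph{graded set} is a finite set $X$ with a function $d\colon X\to\Z_{\ge0}$, and all actions on graded sets preserve degrees. Sets of characters are graded by defect. Let $R$ be the Grothendieck ring of graded $C$-sets. It is the polynomial ring over the Burnside ring of $C$ in one variable $u$, which records the degree. When $\Gamma=1$, we have $R=\Z[u]$.

For a finite poset $\calp$, let $\Ch(\calp)$ be the set of its chains, including the empty one, and let $|\tau|$ be the number of terms in a chain $\tau$. Let $\cals_p(H)$ be the poset of nontrivial $p$-subgroups of $H$.

\begin{Defi}\label{d:weights}
Let $H$ be a group over $\Gamma$ which acts on a graded set $X$.
\begin{enuma}
\item Let $\calw(H,X)$ be the set of $H$-orbits of pairs $(x,\eta)$, where $x\in X$ and $\eta\in\Irr^0(H_x)$. It is graded by $d(x)$, and $C$ acts on it through $\eta$.
\item Set
\[ \omega(H,X)=\sum_{\tau\in\Ch(\cals_p(H))/H}(-1)^{|\tau|}\,[\calw(H_\tau,X)]\in R. \]
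\item For a saturated fusion system $\calf$, take $\Gamma=1$ and set
\[ \mm(\calf)=\sum_{d\ge0}\mm(\calf,d)\,u^d=\sum_{Q\in\calf^c/\calf}\omega(\Out_\calf(Q),\Irr(Q)). \]
\end{enuma}
\end{Defi}

This is the definition in \cite{KLLS}, with trivial K\"ulshammer--Puig classes. Only normal chains are used there, which gives the same sum by \cite[Proposition 3.3]{KR}.

Let $\calp$ be a finite $H$-poset, and let $f$ be a function from the conjugacy classes of subgroups of $H$ to an abelian group. The sum
\begin{equation}\label{e:Lef}
\sum_{\tau\in\Ch(\calp)/H}(-1)^{|\tau|}f(H_\tau)
\end{equation}
is determined by $f$ and the Euler characteristics of the fixed subposets of $\calp$. So it depends only on the $H$-homotopy type of $\calp$, and vanishes if $\calp$ is $H$-contractible. We always prove contractibility by joining the identity to a constant map through a sequence of comparable equivariant poset maps (see \cite{Quillen,TW}).

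In particular, $\omega(H,X)=0$ if $O_p(H)\ne1$, and so only the $\calf$-radical subgroups contribute to $\mm(\calf)$. Since $\cals_p(H_1\times H_2)$ is equivariantly equivalent to the join of $\cals_p(H_1)$ and $\cals_p(H_2)$, we also have
\begin{equation}\label{e:prod}
\omega(H_1\times H_2,X_1\times X_2)=\omega(H_1,X_1)\,\omega(H_2,X_2).
\end{equation}

We next recall some facts about partitions. Let $\calk$ be the set of $p$-cores; these are the partitions $\lambda$ with $d(\chi_\lambda)=0$. For a graded $C$-set $Y$, let $\Pi_m(Y)$ be the $C$-set of functions $f$ from $Y$ to partitions such that $\sum_y|f(y)|=m$, graded by
\[ d(f)=\sum_{y\in Y}\bigl(|f(y)|\,d(y)+d(\chi_{f(y)})\bigr). \]
The usual parametrization of the characters of a wreath product \cite[\S\,4.3]{JK} is an isomorphism of graded $C$-sets
\begin{equation}\label{e:wr-char}
\Irr(H\wr\Sigma_m)\cong\Pi_m(\Irr(H)).
\end{equation}
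The stabilizers of points of $X^m$ in $H\wr\Sigma_m$ are products of groups $H_x\wr\Sigma_{m_x}$. Hence
\begin{equation}\label{e:wr-W}
\calw(H\wr\Sigma_m,X^m)\cong\bigl\{f\in\Pi_m(\calw(H,X))\,\big|\,\textup{all values of $f$ lie in $\calk$}\bigr\}.
\end{equation}

Taking $p$-cores and $p$-quotients repeatedly identifies each partition $\lambda$ with its \emph{core tower}. This is a finitely supported function to $\calk$ from the rooted tree with $p^j$ vertices in level $j\ge0$. If $\alpha_j$ is the total size of the cores in level $j$, then by Macdonald's formula \cite{Mac},
\begin{equation}\label{e:tower}
|\lambda|=\sum_j\alpha_jp^j\qquad\textup{and}\qquad d(\chi_\lambda)=\sum_j\alpha_j\,\frac{p^j-1}{p-1}.
\end{equation}

The only values of $\omega$ for linear groups which we need are the following.

\begin{Lem}\label{l:building}
\begin{enuma}
\item Assume $\Gamma=1$, and let $E$ be elementary abelian of rank $b\ge1$. Then $\omega(\GL(E),\Irr(E))$ is $pu$ if $b=1$, and $0$ if $b\ge2$.
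\item Let $B$ be a central product of an abelian $p$-group $Z_0=Z(B)$ with an extraspecial group of order $p^{1+2\gamma}$, where $\gamma\ge1$. Let $H\le\Out(B)$ be a group over $\Gamma$. Assume that $H_0\nsg H$ has index prime to $p$, acts trivially on $Z_0$, and acts faithfully on $B/Z_0$ as the full symplectic group. Let $X$ be the set of characters of $Z_0$ which are nontrivial on $[B,B]$, placed in degree $v_p(|Z_0|)+\gamma$. Then
\[ \omega(H,\Irr(B))=[\calw(H/H_0,X)]. \]
\end{enuma}
\end{Lem}

\begin{proof}
In case (a), set $V=E$ and $H=\GL(E)$, and let $\Delta$ be the poset of proper nonzero subspaces of $V$. In case (b), set $V=B/Z_0$, and let $\Delta$ be the poset of nonzero totally isotropic subspaces. By \cite{Quillen,TW}, we can use $\Delta$ instead of $\cals_p(H)$. The stabilizer of a nonempty chain in $\Delta$ has a nontrivial normal $p$-subgroup, and hence no characters of defect zero. So a point of degree zero fixed by $H$ contributes $[\Irr^0(H)]$.

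Assume $\dim(V)\ge2$, and let $f$ be a nonzero linear form on $V$, placed in degree zero. Let $\Delta'$ be obtained from $\Delta$ by removing the lines not contained in $\ker(f)$. Then $\Delta'$ is $H_f$-contractible. In case (a), use $U\ge U\cap\ker(f)\le\ker(f)$. In case (b), set $\ell_0=\ker(f)^\perp$ and use
\[ U\ge U\cap\ker(f)\le(U\cap\ker(f))+\ell_0\ge\ell_0. \]
Each remaining chain starts with a line $\ell\not\le\ker(f)$, and $H_f$ is transitive on those lines. The poset $\Delta_{>\ell}$ is the corresponding building for $V'=\ker(f)$ in case (a), and for $V'=(\ell+\ell_0)^\perp$ in case (b). As before, only its empty chain contributes. The nonzero forms make up one orbit, so
\begin{equation}\label{e:forms}
\omega(H,V^*)=[\Irr^0(H)]-[\Irr^0(H_{f,\ell})],
\end{equation}
where $V^*$ is placed in degree zero.

\textbf{(a) } We have $z(\GL_b(p))=p-1$ for all $b\ge1$. For $b\ge2$, $H_{f,\ell}\cong\GL_{b-1}(p)$, so \eqref{e:forms} is zero. For $b=1$, the two orbits on $\Irr(E)$ contribute $(p-1)u$ and $u$.

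\textbf{(b) } The only character of $H_0$ of defect zero is the Steinberg character, and it extends to $H$, which acts on the homology of $\Delta$. Hence $\Irr^0(H)\cong\Irr(H/H_0)$ as $C$-sets. Since $H_0$ is transitive on the pairs $(f,\ell)$, the group $H_{f,\ell}$ is an extension of $\Sp(V')$ by $H/H_0$. So in the same way $\Irr^0(H_{f,\ell})\cong\Irr(H/H_0)$, and \eqref{e:forms} is zero. All of this also applies to each subgroup of $H$ which contains $H_0$.

The central involution of $H_0$ splits $B/[B,B]$ as the product of $Z_0/[B,B]$ and $V$. So the linear characters of $B$ are the pairs $(\nu,f)$ with $\nu\in\Irr(Z_0/[B,B])$ and $f\in V^*$. Those with $\nu$ in a given orbit contribute a multiple of $\omega(H_\nu,V^*)=0$. The nonlinear characters correspond to the $\nu\in X$, and have the stated defect. Each is fixed by $H_0$, so its orbit contributes $\Irr^0(H_\nu)\cong\Irr(H_\nu/H_0)$ in that degree.
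\end{proof}

\section{Weights and subsystems of index prime to $p$}\label{s:index}

Let $\calf$ be a saturated fusion system over $S$. Following \cite[Definition 2.3]{OR}, a map $\theta\colon\Mor(\calf^c)\to\Gamma$ is \emph{multiplicative} if it takes composites to products and inclusions to $1$. Fix such a map, and assume it is onto.

For $r\mid|\Gamma|$, let $\Gamma^r\le\Gamma$ be the subgroup of index $r$. By \cite[Lemma 2.2 and Proposition 2.4]{OR}, $\theta$ maps $\Aut_\calf(S)$ onto $\Gamma$, and there is a saturated subsystem $\calf_r\le\calf$ over $S$ with the following properties. It has the same centric subgroups and the same fully centralized subgroups as $\calf$, and $\Mor(\calf_r^c)=\theta^{-1}(\Gamma^r)$.

The map $\theta$ makes $\Out_\calf(Q)$ into a group over $\Gamma$ for each $Q\in\calf^c$. We can thus refine $\mm(\calf)$ to
\[ \mm_\theta(\calf)=\sum_{Q\in\calf^c/\calf}\omega(\Out_\calf(Q),\Irr(Q))\in R. \]
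Let $C[r]\le C$ be the subgroup of order $r$, and define an additive map $\rho_r\colon R\to\Z[u]$ by
\[ \rho_r([Y])=\frac1r\sum_{y\in Y}|C[r]_y|^2\,u^{d(y)}. \]
In other words, each $C[r]$-orbit is counted with weight the order of its stabilizer.

\begin{Lem}\label{l:split}
Assume that a set $\mathcal D(Q)$ is attached to each $Q\in\calf^c$, functorially with respect to isomorphisms in $\calf$, and that inner automorphisms act trivially. Fix $x\in\mathcal D(Q)$, and let $H$ be its stabilizer in $\Out_\calf(Q)$. Set $H'=H\cap\theta^{-1}(\Gamma^r)$ and $j=|\Gamma:\theta(H)\Gamma^r|$. Then the $\calf$-conjugacy class of $(Q,x)$ splits into $j$ classes in $\calf_r$, each with stabilizer isomorphic to $H'$. Moreover, for each $d$,
\[ \rho_r([\Irr^d(H)])=j\,|\Irr^d(H')|\,u^d. \]
\end{Lem}

\begin{proof}
Two pairs $\varphi(Q,x)$ and $\varphi'(Q,x)$ are $\calf_r$-conjugate exactly when $\theta(\varphi)$ and $\theta(\varphi')$ agree modulo $\theta(H)\Gamma^r$. All values of $\theta$ occur, since we can take for $\varphi$ the restriction of an element of $\Aut_\calf(S)$. Since $\Gamma$ is abelian, conjugation by $\varphi$ preserves $\theta$. This proves the first statement.

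The group $H/H'$ is cyclic of order prime to $p$, and $C[r]$ maps onto $\Irr(H/H')$ with kernel of order $j$. Let $\chi\in\Irr(H)$ have a stabilizer of order $t$ in $\Irr(H/H')$. By Clifford theory, $\chi|_{H'}$ is a sum of $t$ distinct irreducible characters, all of defect $d(\chi)$, and the characters of $H$ lying over them form the $C[r]$-orbit of $\chi$. This orbit is counted by $\rho_r$ with weight $jt$.
\end{proof}

\begin{Prop}\label{p:descent}
For each $r\mid|\Gamma|$, we have $\mm(\calf_r)=\rho_r(\mm_\theta(\calf))$.
\end{Prop}

\begin{proof}
Since $\Gamma$ has order prime to $p$, the groups $\Out_\calf(Q)$ and $\Out_{\calf_r}(Q)$ have the same $p$-subgroups. Apply Lemma \ref{l:split} with $d=0$ to
\[ \mathcal D(Q)=\Ch(\cals_p(\Out_\calf(Q)))\times\Irr(Q). \]
Then multiply the equality for $x=(\tau,\mu)$ by $(-1)^{|\tau|}u^{d(\mu)}$, and sum over all $\calf$-conjugacy classes.
\end{proof}

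\section{Chains in wreath products}\label{s:wreath}

Throughout this section, $N$ is a group over $\Gamma$, $B\nsg N$ is a normal $p$-subgroup, and $H=N/B$. We let $\Sigma_m$ act on $I=\{1,\dots,m\}$. For a $p$-subgroup $T\le\Sigma_m$, set
\[ O(T)=N_{N\wr\Sigma_m}(B\wr T)/(B\wr T)\cong H^{I/T}\rtimes\bigl(N_{\Sigma_m}(T)/T\bigr), \]
where $B\wr T=B^m\rtimes T$. Define
\[ M_m(N,B)=\sum_T\omega(O(T),\Irr(B\wr T)), \]
the sum being over the conjugacy classes of $p$-subgroups of $\Sigma_m$. Thus $M_0(N,B)=1$ and $M_1(N,B)=\omega(H,\Irr(B))$. The aim of the section is to show that $M_1$ determines all of the $M_m$.

\begin{Prop}\label{p:wreath}
Assume $\omega(H,\Irr(B))=[Y]$ for some graded $C$-set $Y$. Then $M_m(N,B)=[\Pi_m(Y)]$ for each $m\ge0$.
\end{Prop}

We first rewrite these sums in terms of chains of subgroups. Let $G$ be a group over $\Gamma$. For a normal $p$-subgroup $Q\nsg G$, set
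\[ w(G,Q)=[\calw(G/Q,\Irr(Q))]. \]
For a nonempty chain $\sigma$ of $p$-subgroups of $G$, let $\sigma_-$ and $\sigma_+$ be its first and last terms. If $\calx$ is a $G$-invariant set of such chains, define
\[ M(G,\calx)=\sum_{\sigma\in\calx/G}(-1)^{|\sigma|-1}\,w(G_\sigma,\sigma_-). \]
The map $P\mapsto N_P(Q)/Q$ is an equivariant homotopy equivalence from the poset of $p$-subgroups $P>Q$ to $\cals_p(N_G(Q)/Q)$. So the chains whose first term is conjugate to $Q$ contribute $\omega(N_G(Q)/Q,\Irr(Q))$.

\begin{Lem}\label{l:closure}
Let $\calp$ be a $G$-invariant set of $p$-subgroups of $G$. Let $\kappa\colon\calp\to\calp$ be equivariant, order preserving, and idempotent, with $Q\le\kappa(Q)$ for all $Q$. Let $\calx$ be the set of nonempty chains $\sigma$ in $\calp$ which satisfy given invariant conditions on $\sigma_-$ and on $\sigma_+$. Assume that $Q$ satisfies the second condition if and only if $\kappa(Q)$ does. Then $M(G,\calx)$ is unchanged upon discarding all chains which have a term not fixed by $\kappa$.
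\end{Lem}

\begin{proof}
In such a chain, let $Q$ be the last term not fixed by $\kappa$. Delete $\kappa(Q)$ if it is the next term, and insert it after $Q$ otherwise. This is an equivariant involution on the discarded chains, which preserves $\sigma_-$ and changes the parity of $|\sigma|$.
\end{proof}

Now take $G=N\wr\Sigma_m$. Let $Q\le G$ be a $p$-subgroup which contains $B^m$. For $x\in I$, let $P_x(Q)\le H$ be the image of the stabilizer $Q_x$ in the $x$-th coordinate. Call $Q$ \emph{flat} if $P_x(Q)=1$ for all $x$. If $Q$ is flat, then for its natural action on $I\times H$, each orbit meets each set $\{x\}\times H$ at most once. So it preserves a section of $I\times H\to I$. It follows that the flat subgroups are exactly the $N^m$-conjugates of the groups $B\wr T$.

Let $\calx_m$ be the set of chains $\sigma$ in $G$ for which $\sigma_-$ is flat. Then $M_m(N,B)=M(G,\calx_m)$. For $m\ge1$, let $M_m^\tr(N,B)$ be the part of this sum where $\sigma_+$ is transitive on $I$. It is zero unless $m$ is a power of $p$.

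Let $Y$ be a $C$-set whose elements have both a degree and a \emph{size} $\ge1$, with finitely many elements of each size. It defines a class $[Y]\in tR[[t]]$, where $t$ records the size. Let $\calk^Y$ be the set of finitely supported functions $f\colon Y\to\calk$. The degree and size of $f$ are obtained by summing those of the $y\in Y$ with multiplicities $|f(y)|$. Since $\calk^{Y\sqcup Y'}=\calk^Y\times\calk^{Y'}$, there is a homomorphism
\[ \Exp\colon(tR[[t]],+)\longrightarrow(1+tR[[t]],\times)\qquad\textup{with}\qquad\Exp[Y]=[\calk^Y]. \]
By the binomial theorem, each coefficient of $\Exp(y)$ is a polynomial over $\mathbb Q$ in the coordinates of $y$, taken with respect to the basis of transitive sets.

\begin{Lem}\label{l:exp}
We have $\sum_{m\ge0}M_m(N,B)\,t^m=\Exp\bigl(\sum_{m\ge1}M_m^\tr(N,B)\,t^m\bigr)$.
\end{Lem}

\begin{proof}
Sort the chains $\sigma\in\calx_m$ according to the partition $\pi$ of $I$ into $\sigma_+$-orbits. For fixed $\pi$, all terms lie in the product of the groups $N\wr\Sigma(J)$ over the blocks $J$ of $\pi$. Let $\kappa(Q)$ be the product of the projections of $Q$ to those factors. It has the same orbits as $Q$. By Lemma \ref{l:closure}, applied to the stabilizer of $\pi$, we can restrict to \emph{decomposed} chains: those each of whose terms is the product of its projections to the orbits of $\sigma_+$.

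For $k\ge1$, consider the sequences $\delta=(Q_1\le\dots\le Q_k)$ whose underlying chain is a decomposed chain in $\calx_m$. Let $a_m(k)$ be the sum of the $w(G_\delta,Q_1)$ over their conjugacy classes, and let $b_m(k)$ be the part of this sum where $Q_k$ is transitive.

Each such sequence is a product of transitive ones, and its conjugacy class is determined by the multiplicities $m_i$ of the classes of transitive factors $\delta_i$. Its stabilizer is the product of the wreath products of the stabilizers of the $\delta_i$ with $\Sigma_{m_i}$, and $Q_1$ is the corresponding product of first terms. So by \eqref{e:wr-W},
\begin{equation}\label{e:ak}
\sum_{m\ge0}a_m(k)\,t^m=\Exp\Bigl(\sum_{m\ge1}b_m(k)\,t^m\Bigr).
\end{equation}

A chain with $j$ terms underlies $\binom{k-1}{j-1}$ sequences of length $k$. Hence $a_m(k)$ and $b_m(k)$ are polynomials in $k$, and their values at $k=0$ are $M_m(N,B)$ and $M_m^\tr(N,B)$. All coefficients on both sides of \eqref{e:ak} are polynomials in $k$, so the equality also holds at $k=0$.
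\end{proof}

It remains to compute the transitive parts. Set
\[ h_m=M_m^\tr(1,1)\in\Z[u]. \]
This is the sum $M(\Sigma_m,-)$ over the set $\mathcal T_m$ of chains of $p$-subgroups of $\Sigma_m$ with transitive last term. Let $\Psi^m\colon R\to R$ be the substitution $u\mapsto u^m$.

\begin{Lem}\label{l:diag}
Let $m$ be a power of $p$, and set $K=B^m\cdot(\Delta N\times\Sigma_m)\le N\wr\Sigma_m$, where $\Delta N\le N^m$ is the diagonal. Then
\[ \sum_{\sigma\in\mathcal T_m/\Sigma_m}(-1)^{|\sigma|-1}\,w(K_\sigma,B\wr\sigma_-)=h_m\cdot\Psi^m(w(N,B)). \]
Here, $K$ acts on $\mathcal T_m$ through its quotient $\Sigma_m$.
\end{Lem}

\begin{proof}
For $\lambda\in\Irr(B^m)$, let $J_\lambda$ be its stabilizer in $\Sigma_m$. Then $J_\lambda$ is normalized by the image of $K_\lambda$ in $\Sigma_m$, and the stabilizer of $\lambda$ in $B\wr T$ is $B\wr(T\cap J_\lambda)$.

By the Clifford correspondence, the $K_\sigma$-orbits on $\Irr(B\wr\sigma_-)$ correspond to the $K_\sigma$-orbits of pairs $(\lambda,\nu)$, where $\nu$ is an irreducible character of $Q_{\sigma,\lambda}=B\wr(\sigma_-\cap J_\lambda)$ lying over $\lambda$. Defects are preserved. The stabilizer of the induced character, taken modulo $B\wr\sigma_-$, is isomorphic over $\Gamma$ to $K_{\sigma,\lambda,\nu}/Q_{\sigma,\lambda}$. So the sum in the lemma is equal to
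\[ \sum_{(\sigma,\lambda)/K}(-1)^{|\sigma|-1}\bigl[\calw\bigl(K_{\sigma,\lambda}/Q_{\sigma,\lambda},\,\Irr(Q_{\sigma,\lambda}\,|\,\lambda)\bigr)\bigr]. \]

Assume $\sigma_+\not\le J_\lambda$, and let $T$ be the first term of $\sigma$ not contained in $J_\lambda$. Delete $T\cap J_\lambda$ if it is the preceding term, and insert it before $T$ otherwise. This involution is $K_\lambda$-equivariant, and preserves $\sigma_+$ and $Q_{\sigma,\lambda}$. So these terms cancel.

In the remaining terms, $J_\lambda$ is transitive, and hence $\lambda=\mu^{\otimes m}$ for some $\mu\in\Irr(B)$. Such a character has a canonical extension $\widetilde\lambda$ to $B\wr\Sigma_m$, which is invariant under $\Delta N_\mu$. By Gallagher's theorem, the characters of $B\wr\sigma_-$ over $\lambda$ are the $\widetilde\lambda\beta$ for $\beta\in\Irr(\sigma_-)$. The defect of $\widetilde\lambda\beta$ is $m\,d(\mu)+d(\beta)$, and its stabilizer modulo $B\wr\sigma_-$ is
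\[ (N_\mu/B)\times\bigl((\Sigma_m)_{\sigma,\beta}/\sigma_-\bigr). \]
On this group, $\theta$ is trivial on the second factor. On the first it is $\theta^m$, which equals $\theta$ since $m\equiv1\pmod{p-1}$. Summing over $\mu$, $\sigma$, and $\beta$ gives the result.
\end{proof}

\begin{Lem}\label{l:trans}
For each $m\ge1$, $M_m^\tr(N,B)=h_m\cdot\Psi^m(\omega(H,\Irr(B)))$.
\end{Lem}

\begin{proof}
We can assume that $m$ is a power of $p$. The group $G=N\wr\Sigma_m$ acts on the poset $\cals_p(H)^m$. Consider pairs $(\sigma,\xi)$, where $\sigma\in\calx_m$ has transitive last term, and $\xi$ is a possibly empty chain in the subposet of $\cals_p(H)^m$ fixed by $\sigma_+$. We evaluate
\[ D=\sum_{(\sigma,\xi)/G}(-1)^{|\sigma|-1+|\xi|}\,w(G_{\sigma,\xi},\sigma_-) \]
in two ways.

Since $\sigma_+$ is transitive, $\xi$ is conjugate to the constant family on a chain $\tau$ in $\cals_p(H)$, and $\tau$ is unique up to $H$-conjugacy. The stabilizer of this family is $N_\tau\wr\Sigma_m$. Hence
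\begin{equation}\label{e:D}
D=\sum_{\tau\in\Ch(\cals_p(H))/H}(-1)^{|\tau|}\,M_m^\tr(N_\tau,B).
\end{equation}
If $\tau$ is nonempty, then $N_\tau$ has a normal $p$-subgroup $P>B$. No flat subgroup contains $P^m$, so $M_m^\tr(N_\tau,B)=0$ by Lemma \ref{l:closure} with $\kappa(Q)=QP^m$. Thus $D=M_m^\tr(N,B)$.

Now fix $\sigma$, and assume that $T=\sigma_+$ is not flat. Then $P_x(T)\ne1$ for all $x$, and the family $(P_x(T))$ is fixed by $T$ and by $G_\sigma$. If a family $(P_x)$ is fixed by $T$, then each $P_x$ is normalized by $P_x(T)$. So the poset of $T$-fixed families is $G_\sigma$-contractible, via
\[ (P_x)\le(P_xP_x(T))\ge(P_x(T)). \]
By \eqref{e:Lef}, the pairs which involve $\sigma$ contribute zero to $D$. Therefore \eqref{e:D} remains true if in each $M_m^\tr(N_\tau,B)$, we keep only the chains whose last term is flat.

Up to conjugacy in $N_\tau\wr\Sigma_m$, those chains are the $B\wr\sigma$ for $\sigma\in\mathcal T_m/\Sigma_m$. Since $\sigma_+$ is transitive, the stabilizer of $B\wr\sigma$ is $B^m\cdot(\Delta N_\tau\times(\Sigma_m)_\sigma)$. By Lemma \ref{l:diag}, they contribute $h_m\cdot\Psi^m(w(N_\tau,B))$. The lemma follows upon summing over $\tau$.
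\end{proof}

\begin{Lem}\label{l:hm}
For each $j\ge0$, $h_{p^j}=p^j\,u^{(p^j-1)/(p-1)}$.
\end{Lem}

\begin{proof}
Clearly $h_1=1$. Assume $m=p^j>1$, and set $G=\Sigma_m$. For $\sigma\in\mathcal T_m$, the poset of nontrivial elementary abelian subgroups of $Z(\sigma_+)$ has a largest element. So by \eqref{e:Lef},
\[ h_m=\sum_{(\sigma,\tau)/G}(-1)^{|\sigma|+|\tau|}\,w(G_{\sigma,\tau},\sigma_-), \]
where $\tau$ runs through the nonempty chains in that poset.

Fix $\tau$, set $E=\tau_+$, and let $b$ be the rank of $E$. Then $E$ is semiregular since $\sigma_+$ is transitive. Set $m'=m/p^b$. There is one conjugacy class of such subgroups $E$ for each $b\le j$, and
\[ C_G(E)=E\wr\Sigma_{m'}\qquad\textup{and}\qquad G_\tau=E^{m'}\cdot(\Delta P\times\Sigma_{m'}), \]
where $P\le\GL(E)$ is the stabilizer of the flag $\tau\smallsetminus\{E\}$.

If $E\not\le\sigma_-$, then $E\sigma_-/\sigma_-$ is a nontrivial normal $p$-subgroup of $G_{\sigma,\tau}/\sigma_-$ which acts trivially on $\Irr(\sigma_-)$, and so $w(G_{\sigma,\tau},\sigma_-)=0$. We can thus restrict to the chains of $p$-subgroups between $E$ and $C_G(E)$ whose last term has transitive image in $\Sigma_{m'}$. By Lemma \ref{l:closure} with $\kappa(Q)=QE^{m'}$, we can restrict further to the chains $E\wr\sigma'$ for $\sigma'\in\mathcal T_{m'}$.

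By Lemma \ref{l:diag}, applied to $E\nsg E\rtimes P$, the contribution of $\tau$ is
\[ (-1)^{|\tau|-1}\,h_{m'}\cdot\Psi^{m'}(w(E\rtimes P,E)). \]
Summing over all flags, and using Lemma \ref{l:building}(a), we obtain
\[ h_m=\sum_{b=1}^jh_{m/p^b}\cdot\Psi^{m/p^b}\bigl(\omega(\GL_b(p),\Irr(C_p^b))\bigr)=p\,u^{m/p}\,h_{m/p}. \]
The formula now follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wreath}]
By Lemmas \ref{l:trans} and \ref{l:hm}, $\sum_mM_m^\tr(N,B)\,t^m$ is the class of the set of pairs $(y,v)$, where $y\in Y$ and $v$ is a vertex of the rooted $p$-ary tree. If $v$ is in level $j$, then $(y,v)$ has size $p^j$ and degree $p^jd(y)+(p^j-1)/(p-1)$. A finitely supported function from this set to $\calk$ assigns a core tower, hence a partition, to each $y\in Y$. By \eqref{e:tower}, the functions of size $m$ form the graded $C$-set $\Pi_m(Y)$. Now apply Lemma \ref{l:exp}.
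\end{proof}

\section{Ordinary weights of fusion systems of reductive type}\label{s:red}

When $\calf$ is of reductive type over $S$, set
\[ \gl(\calf)=\sum_{s\in S/\calf}u^{v_p(|A_s|)}\,[\Irr(W_s)]\in\Z[u]. \]
Theorem \ref{ThA} says that $\mm(\calf)=\gl(\calf)$. We start with the systems of the second kind, and fix the following notation.

Let $q$ be a prime power prime to $p$, of order $e$ modulo $p$, and set $a=v_p(q^e-1)$. Take $\Gamma=\langle q\rangle\le\F_p^\times$. Set $\K=\F_{q^e}$ and $Z=O_p(\K^\times)\cong C_{p^a}$, and fix $\zeta\in Z$ of order $p$. Let $G=\GL_{en}(q)$ act on $\K^n$. Then $A=Z^n$, together with a Sylow $p$-subgroup of $\Sigma_n$, generates a Sylow $p$-subgroup $S$ of $G$. Set $\calf=\calf_S(G)$ and $z_0=\zeta\cdot\mathrm{Id}$. Thus $C_G(z_0)=\GL_n(\K)\ge S$.

By \cite[Lemma 3.3 and the proof of Proposition 4.5(a)]{OR}, $A$ is centric and weakly closed in $\calf$, $\Aut_\calf(A)=\Gamma\wr\Sigma_n$, and all $\calf$-conjugates of $z_0$ lie in $A$. Moreover, there is a surjective multiplicative map $\theta\colon\Mor(\calf^c)\to\Gamma$, where
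\begin{equation}\label{e:theta}
\theta(\varphi)=u_1\cdots u_n\quad\textup{if $\varphi(z_0)$ has eigenvalues $\zeta^{u_1},\dots,\zeta^{u_n}$ over $\K$.}
\end{equation}
For $r\mid e$, we define $\calf(e,r,n)=\calf_r$. Its automizer on $A$ is the reflection group $G(e,r,n)$. Formula \eqref{e:theta} is unaffected by conjugation in $\GL_n(\K)$. So we can apply it to the automorphisms of a $p$-centric subgroup of $G$ contained in $\GL_n(\K)$, without first moving that subgroup into $S$.

Define graded $C$-sets $Y_\gamma$ for $\gamma\ge0$ as follows:
\begin{itemize}
\item $Y_0$ is the union of the regular $C$-set and $(p^a-1)/e$ fixed points, all in degree $a$; and
\item for $\gamma\ge1$, $Y_\gamma$ consists of $p^{a-1}(p-1)/e$ fixed points, all in degree $a+\gamma$.
\end{itemize}
Finally, set
\[ \mathcal Y_n=\coprod_{(m_\gamma)}\ \prod_{\gamma\ge0}\Pi_{m_\gamma}(Y_\gamma), \]
where the union is over all sequences with $\sum_\gamma m_\gamma p^\gamma=n$.

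\begin{Prop}\label{p:local}
We have $\mm_\theta(\calf)=[\mathcal Y_n]$.
\end{Prop}

\begin{proof}
We recall the description of the radical subgroups by Alperin and Fong \cite[\S\,4]{AF} (see also \cite{Ruiz}). For $\gamma\ge0$, let $B_\gamma\le\GL_{p^\gamma}(\K)$ be the central product of $Z$ with an irreducible extraspecial group of order $p^{1+2\gamma}$ and exponent $p$, where $B_0=Z$. Let $N_\gamma$ be the normalizer of $B_\gamma$ in $\GL_{ep^\gamma}(q)$, taken modulo $O_{p'}(\K^\times)$. The action on $\langle\zeta\rangle$ makes $N_\gamma$ into a group over $\Gamma$, and $H_\gamma=N_\gamma/B_\gamma$ is an extension of $\Sp_{2\gamma}(p)$ by $\Gamma$.

Call a $p$-subgroup of $\Sigma_m$ \emph{standard} if it is the direct product, over its orbits, of iterated wreath products of regular elementary abelian groups. Fixed points are allowed. Each $\calf$-centric $\calf$-radical subgroup is $G$-conjugate to one of the form
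\[ Q=\prod_{\gamma\ge0}B_\gamma\wr T_\gamma\qquad\Bigl(T_\gamma\le\Sigma_{m_\gamma}\textup{ standard},\quad\sum_\gamma m_\gamma p^\gamma=n\Bigr). \]
Indeed, the other radical subgroups in \cite{AF} have a factor which is trivial, or is repeated diagonally, or is built from a proper extension field of $\K$. In the first two cases, they are not centric. In the last, a field automorphism of order $p$ lies in $O_p(\Out_G(Q))$. The groups $Q$ displayed above are $p$-centric in $G$, the conjugacy class of $Q$ determines those of the $T_\gamma$, and
\[ \Out_G(Q)=\prod_\gamma O(T_\gamma), \]
where $O(T_\gamma)$ is defined with respect to $B_\gamma\nsg N_\gamma$.

This is an identification of groups over $\Gamma$. For if an element of $N_\gamma$ sends $\zeta$ to $\zeta^v$, then it contributes $v^{p^\gamma}=v$ to the product in \eqref{e:theta}, while permutations of the blocks fix $z_0$.

Next, let $T\le\Sigma_m$ be any $p$-subgroup with $O_p(O(T))=1$. Let $J$ be the Young subgroup defined by the orbits of $T$. Then $N_J(T)/T$ centralizes $H_\gamma^{I/T}$ and is normal in $O(T)$. So $T$ is a radical subgroup of $J$. It is therefore a product of transitive radical subgroups of symmetric groups, and is standard by \cite[\S\,2]{AF}. Thus only standard subgroups contribute to $M_m(N_\gamma,B_\gamma)$, and by \eqref{e:prod},
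\[ \mm_\theta(\calf)=\sum_{(m_\gamma)}\prod_\gamma M_{m_\gamma}(N_\gamma,B_\gamma). \]

By Proposition \ref{p:wreath}, it remains to check that $\omega(H_\gamma,\Irr(B_\gamma))=[Y_\gamma]$. The group $\Gamma$ acts freely on the nontrivial characters of $Z$. For $\gamma=0$, we have $H_0=\Gamma$. The trivial character contributes $\Irr(\Gamma)$, and each of the $(p^a-1)/e$ other orbits contributes a fixed point. For $\gamma\ge1$, we apply Lemma \ref{l:building}(b), where $X$ is the set of the $p^{a-1}(p-1)$ faithful characters of $Z$.
\end{proof}

\begin{Prop}\label{p:global}
For each $r\mid e$, we have $\gl(\calf(e,r,n))=\rho_r([\mathcal Y_n])$.
\end{Prop}

\begin{proof}
Consider the orbits $o$ of $(x\mapsto x^q)$ on the nontrivial $p$-power roots of unity in $\overline\F_q$. Each has length $ep^{\gamma(o)}$ for some $\gamma(o)\ge0$. The number of orbits with $\gamma(o)=\gamma$ is $(p^a-1)/e$ for $\gamma=0$, and $p^{a-1}(p-1)/e$ for $\gamma\ge1$. We identify them with the fixed points listed in the definition of $Y_\gamma$.

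The class of a $p$-element $s\in G$ is determined by the dimension $en_0$ of its fixed space and the multiplicities $n_o$ of its other eigenvalues, subject to $n_0+\sum_on_op^{\gamma(o)}=n$. We have
\[ C_G(s)\cong\GL_{en_0}(q)\times\prod_o\GL_{n_o}(q^{|o|}). \]
If $s$ is fully centralized, then $C_S(s)$ is a product of wreath products of cyclic groups with permutation groups. Since $p$ is odd, the $p$-torsion in the base is its only elementary abelian subgroup of maximal rank (compare the proof of \cite[Lemma 4.7]{OR}). So $A_s$ is $\calf$-centric, and in $\calf$,
\[ A_s\cong Z^{n_0}\times\prod_o(C_{p^{a+\gamma(o)}})^{n_o}\qquad\textup{and}\qquad W_s\cong(\Gamma\wr\Sigma_{n_0})\times\prod_o\Sigma_{n_o}. \]

To find $\theta$ on $W_s$, realize $A_s$ by scalar multiplications on the summands of $\K^{n_0}\oplus\bigoplus_o(\F_{q^{|o|}})^{n_o}$. The permutations are $\K$-linear and fix $z_0$. So by \eqref{e:theta}, $\theta$ is the product of the coordinates on $\Gamma\wr\Sigma_{n_0}$, and is trivial on the other factors. By \eqref{e:wr-char}, it follows that in $R$,
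\begin{equation}\label{e:glob}
\sum_{s\in S/\calf}u^{v_p(|A_s|)}\,[\Irr(W_s)]=[\mathcal Y_n].
\end{equation}

Now consider the pairs $(A',s')$ in $S$ which are $\calf$-conjugate to $(A_s,s)$. Choose $s''$ fully centralized and $\calf_r$-conjugate to $s'$. By the extension axiom, each morphism in $\calf_r$ which sends $s'$ to $s''$ extends to $C_S(s')$. The extension sends $A'$ onto $A_{s''}$, by the uniqueness of the elementary abelian subgroup of maximal rank. Hence the $\calf_r$-classes of these pairs correspond bijectively to the $\calf_r$-classes in the $\calf$-class of $s$. Their stabilizers are the Weyl groups for $\calf_r$. By Lemma \ref{l:split}, applied with $\mathcal D(Q)=Z(Q)$, we obtain $\gl(\calf_r)$ by applying $\rho_r$ to \eqref{e:glob}.
\end{proof}

We now turn to the exceptional groups. From here on, we take $\Gamma=1$. We will use the following special case of the Glauberman correspondence \cite[Theorem 13.24]{Isaacs}: if a group of order prime to $p$ acts on an abelian $p$-group $P$, then $P$ and $\Irr(P)$ are isomorphic as permutation sets. For such an action, the class of $P$ in the Burnside ring is also the product of the classes of $P_0$ and $P/P_0$ for each invariant subgroup $P_0$, as one sees by counting fixed points.

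\begin{Prop}\label{p:exc}
If $\calf$ is one of the fusion systems listed in \textup{(4)}, then $\mm(\calf)=\gl(\calf)$.
\end{Prop}

\begin{proof}
Let $G=\mathbf G^F$, where $\mathbf G$ is simply connected. Let $W$ be the Weyl group, and let $A$ be the Sylow $p$-subgroup of a split maximal torus. In all cases, $p\ge5$ is good and $v_p(|W|)=1$. Choose a split Levi subgroup $\mathbf L$ of type $A_{p-1}$ containing this torus, a Coxeter element $c$ of $\mathbf L$, and set $U=\langle c\rangle\cong C_p$ and $L=\mathbf L^F$. We can assume $S\le L$. Set $Z_0=Z(S)=C_A(c)$. Since $p$ is good and prime to $|Z(\mathbf G)|$, we have $C_{\mathbf G}(Z_0)=\mathbf L$ (see \cite[Chapter 13]{CE}).

The roots of $\mathbf L$ lie in a subsystem of type $A_p$, whose discriminant $p+1$ is prime to $p$. So there is an isogeny of degree prime to $p$ onto $\mathbf L$ from the product of $\GL_p$ with a split torus. By \cite[Lemma 3.5]{OR}, $\calf_S(L)$ is the product of the fusion system of $\GL_p(q)$ with that of an abelian group $Z'$ of exponent $p^a$, where $a=v_p(q-1)$.

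Thus $S\cong(Z\wr C_p)\times Z'$. The subgroup $A$ is its only abelian subgroup of index $p$, and $\Aut_\calf(A)=W$. Each abelian subgroup of $S$ is $L$-conjugate into $A$ or into $D\cong C_{p^{a+1}}\times Z'$, the Sylow $p$-subgroup of a Coxeter torus of $L$. We can assume $D\le S$. Here $\Aut_G(D)=C_W(c)$, $C_D(c)=Z_0$ has index $p$ in $D$, and $Z_1=[D,c]$ has order $p$.

\smallskip\noindent\textbf{Step 1: } We list the $\calf$-centric $\calf$-radical subgroups. An abelian centric subgroup is conjugate to $A$ or $D$, and $D$ is not radical since $U\nsg C_W(c)$. If $Q\le S$ is centric and nonabelian, then $Z(Q)=Z_0$. So $\Out_L(Q)\nsg\Out_G(Q)$, and $Q$ is radical in $\calf_S(L)$ if it is radical in $\calf$. By the description in Proposition \ref{p:local}, $Q=S$ or $Q$ is $L$-conjugate to $B=B_1\times Z'$. Also, $[B,B]=Z_1$ and $\Out_L(B)\cong\SL_2(p)$.

Set $W'=N_G(Z_0)/L$, a group of order prime to $p$. The $L$-conjugacy classes of $B$ and $D$ are invariant under $N_G(Z_0)$, so by the Frattini argument,
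\[ \Out_G(B)/\Out_L(B)\cong W'\cong C_W(c)/U. \]
In particular, $C_W(c)\cong U\times W'$.

\smallskip\noindent\textbf{Step 2: } We compare the contributions of $A$ and $S$ to $\mm(\calf)$ with that of the elements of $A$ to $\gl(\calf)$. Set $v=v_p(|A|)$ and $N=N_W(U)$, so that $\Out_\calf(S)\cong N/U$. The contribution of $A$ is
\[ u^v\Bigl(\sum_{\lambda\in\Irr(A)/W}z(W_\lambda)-\sum_{\lambda\in\Irr(A)/N}z(N_\lambda)\Bigr). \]
In the second sum, the terms with $\lambda$ fixed by $U$ vanish. The others are canceled by the nonlinear characters of $S$, since those are induced from the characters of $A$ not fixed by $U$, and have defect $v$.

As an $N/U$-set, the set of linear characters of $S$ is $\Irr(A)^U\times\Irr(U)$. Each character of $U$ extends to its stabilizer in $N_\lambda$, so the linear characters contribute $u^{v+1}\sum_\lambda k(N_\lambda)$, summed over $\Irr(A)^U/N$. By Sylow's theorem, these orbits correspond to the $W$-orbits of those $\lambda$ with $p\mid|W_\lambda|$. For such $\lambda$, we have $k(N_\lambda)=|\Irr^1(W_\lambda)|$ by Brauer's theory of groups with a Sylow subgroup of order $p$ \cite{Brauer}.

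So $A$ and $S$ together contribute $u^v\sum_{\lambda\in\Irr(A)/W}[\Irr(W_\lambda)]$. The determinant of the Cartan matrix is prime to $p$, so $\Irr(A)\cong A$ as $W$-sets. This sum is therefore the contribution of the elements of $A$ to $\gl(\calf)$.

\smallskip\noindent\textbf{Step 3: } We compare the contribution of $B$ with that of the remaining elements. Set $X=\Irr(Z_0)\smallsetminus\Irr(Z_0/Z_1)$. By Lemma \ref{l:building}(b), $B$ contributes
\[ u^{v_p(|Z_0|)+1}\sum_{\nu\in X/W'}k(W'_\nu). \]

The elements of $D\smallsetminus Z_0$ have order $p^{a+1}$, so they are not conjugate into $A$, and they represent all classes which do not meet $A$. Each conjugate in $S$ of such an element $s$ has a centralizer in $S$ of order $p|Z_0|=|D|$. Hence $D$ is a Sylow $p$-subgroup of $C_G(s)$. It follows that $A_s=D$, and that $C_W(c)$ controls fusion among these elements. The group $U$ acts freely on $D\smallsetminus Z_0$, and its orbits are cosets of $Z_1$. So with $X'=(D/Z_1)\smallsetminus(Z_0/Z_1)$, the contribution to $\gl(\calf)$ is
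\[ u^{v_p(|Z_0|)+1}\sum_{x\in X'/W'}k(W'_x). \]
The map $x\mapsto[x,c]$ is a $W'$-equivariant isomorphism from $D/Z_0$ to $Z_1$. So in the Burnside ring of $W'$,
\[ [X']=[Z_0/Z_1][Z_1]-[Z_0/Z_1]=[Z_0]-[Z_0/Z_1]=[X], \]
and the two contributions are equal.
\end{proof}

We can now collect the results of this section.

\begin{Thm}\label{t:main}
Let $p$ be an odd prime. Then $\mm(\calf)=\gl(\calf)$ for each fusion system $\calf$ of reductive type, and in particular, $\mm(\calf,d)\ge0$ for all $d$. Moreover, the following hold for $\calf=\calf(e,r,n)$.
\begin{enuma}
\item We have $\mm(\calf)=\rho_r([\mathcal Y_n])$.
\item If $n\ge p$, then $\mm(\calf,v_p(|S|)-1)>0$.
\end{enuma}
\end{Thm}

\begin{proof}
For the systems $\calf(e,r,n)$, the equality and point (a) follow from Propositions \ref{p:descent}, \ref{p:local}, and \ref{p:global}. The systems in (4) were handled in Proposition \ref{p:exc}.

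If $\calf$ is the fusion system of $A\rtimes W$ as in (1), then $A$ is the only centric subgroup. Thus $\mm(\calf)$ and $\gl(\calf)$ are obtained by multiplying $u^{v_p(|A|)}$ by the sums of the $k(W_x)$ over $x\in\Irr(A)/W$ and $x\in A/W$, respectively. These agree since $\Irr(A)\cong A$ as $W$-sets.

The invariant $\gl$ is multiplicative on direct products by its definition. So is $\mm$, by \eqref{e:prod}, and since the centric radical subgroups of a product are the products of centric radical subgroups of the factors \cite[\S\,3]{AOV}.

If $p\mid(q-1)$ and $p\nmid n$, then $Z\times\SL_n(q)$ is normal of index prime to $p$ in $\GL_n(q)$, and is supplemented by the diagonal torus. By \cite[Lemma 3.5]{OR}, $\calf(1,1,n)$ is the product of the fusion systems of $Z$ and of $\SL_n(q)$. Both invariants take the value $p^au^a$ on the first factor, and we can cancel it in $\Z[u]$. This proves the equality for the systems in (3), and hence for all systems of reductive type.

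It remains to prove (b). Write $n=\sum_jn_jp^j$ with $0\le n_j<p$, and choose $i\ge1$ with $n_i>0$. Set $\alpha_i=n_i-1$, $\alpha_{i-1}=n_{i-1}+p$, and $\alpha_j=n_j$ for all other $j$. We have $|Y_0|=e+(p^a-1)/e\ge3$, all partitions of size less than $p$ are $p$-cores, and $\alpha_j\le3(p-1)$ for each $j$. So there is $f\in\Pi_n(Y_0)$ whose core towers have total size $\alpha_j$ in level $j$. By \eqref{e:tower}, $d(f)=an+v_p(n!)-1=v_p(|S|)-1$. Now (b) follows from (a).
\end{proof}

When $n\ge p$, the Sylow subgroup $S$ has a quotient isomorphic to $C_p\wr C_p$, and hence a character of degree $p$. So point (b) proves, for the systems $\calf(e,r,n)$, the analogs in \cite{KLLS} of the height zero and Eaton--Moret\'o conjectures.

We finish by recalling why the theorem covers all fusion systems in the conjecture of \cite{KMS}. Those are attached to a simply connected $p$-compact group $X$, an automorphism of $X$ of order prime to $p$, and a prime power $q$ prime to $p$. By \cite[Theorem E]{BM}, upon replacing $X$ by a homotopy fixed point group, one can assume that the automorphism is trivial and $q\equiv1\pmod p$. By \cite{AGMV}, $X$ is then a product of simple factors.

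When $p$ is very good, the Weyl group of each factor has order prime to $p$, or is $G(e,r,n)$ for some $r\mid e\mid(p-1)$ with $e\ge2$, or is $\Sigma_n$ with $p\nmid n$, or is one of the Weyl groups in (4). This is the reduction used in \cite{KMS} to count Alperin weights. By \cite{BM} and \cite{Ruiz}, the corresponding fusion systems are those of kinds (1), (2), (3), and (4), respectively.

\end{document}
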